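\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\CAT}{CAT}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Strong symbolic dynamics via a bottleneck]{A short construction of strong symbolic dynamics for geodesic flows on CAT(-1) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Constantine, Lafont and Thompson that the geodesic flow on a compact or convex cocompact locally $\CAT(-1)$ space with non-elementary fundamental group has an irreducible strong Markov coding. The proof uses no cross-sections, local product structure or Markov partitions. We add a single weighted generator to the fundamental group, chosen so that all shortest paths along a certain geodesic pass through one vertex. This bottleneck makes the coding by Cannon's automaton injective on a residual set.
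\end{abstract}

\maketitle

\section{Introduction}

A \emph{strong Markov coding} of a flow on a compact metric space $Y$ is a semi-conjugacy $\hat\pi\colon\Sigma^\rho\to Y$ from a suspension flow over a shift of finite type $\Sigma$, such that the roof function $\rho$ and the map $\hat\pi$ are H\"older, and $\hat\pi$ is surjective, finite-to-one, and injective on a residual set. The coding is \emph{irreducible} if $\Sigma$ is. Bowen \cite{bowen} constructed such codings for basic sets of Axiom A flows. Constantine, Lafont and Thompson \cite{CLT} obtained them for geodesic flows on locally $\CAT(-1)$ spaces, and deduced limit theorems and the Bernoulli property for equilibrium states. In this paper, we give a short and direct proof of their main theorem.

The proof in \cite{CLT} shows that the geodesic flow is a metric Anosov flow, builds a special family of cross-sections with H\"older return times and projections, and then applies Pollicott's extension \cite{pollicott} of Bowen's construction of Markov partitions. Dilsavor and Thompson \cite{DT} have recently replaced the geometric part of this argument by a general theorem on H\"older continuity of the local product structure. Their proof still passes through the criterion of \cite{CLT}, and hence through the construction of Bowen and Pollicott.

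Another approach starts from the fundamental group. It goes back to Cannon \cite{cannon} and Gromov \cite{gromov}, and was developed by Bourdon \cite{bourdon}, Pollicott and Sharp \cite{PS}, Coornaert and Papadopoulos \cite{CP}, and Tanaka \cite{tanaka}. The result closest to ours is due to Cantrell and Tanaka \cite[Theorem 1.1]{CT}. They use Cannon's automaton to give a bounded-to-one coding, with irreducible base and H\"older roof, of the flow of any non-elementary hyperbolic group. The property that is missing, as Tanaka points out in \cite{tanaka}, is injectivity on a residual set.

This property can really fail. Generate the free group of rank two by its elements of length one and two, and list those of length two first. In a lexicographically least shortest word, only the last letter can have length one. Every line in the tree therefore has two codes, one through its even vertices and one through its odd vertices.

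Our first step is to rule out such parallel codes by forcing paths to meet. A \emph{weighted generating set} for a group is a finite symmetric generating set with positive integer weights $\|s\|=\|s^{-1}\|$. A path in the Cayley graph is \emph{shortest} if each finite subpath has the least total weight among paths with its endpoints. In the following statement, $\Gamma$ is identified with one of its orbits in $\tilde X$.

\begin{thmx}\label{t.bottleneck}
Let $\Gamma$ be a non-elementary group acting freely, properly discontinuously and cocompactly by isometries on a proper $\CAT(-1)$ space $\tilde X$. There are a weighted generating set for $\Gamma$, a geodesic $c_0$ in $\tilde X$, and $p\in\Gamma$ with the following property. For each $R>0$ and all sufficiently large $T$, every shortest path from $B(c_0(-T),R)$ to $B(c_0(T),R)$ passes through $p$.
\end{thmx}

We obtain this generating set from an arbitrary one by adding one long element and its inverse, with weight slightly less than their word length. Running Cannon's construction with these weights gives the main result, which is \cite[Theorem B]{CLT} together with its convex cocompact extension.

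\begin{thmx}\label{t.main}
Let $X$ be a compact or convex cocompact locally $\CAT(-\kappa)$ space, $\kappa>0$, with non-elementary fundamental group, and let $Y$ be the non-wandering set of its geodesic flow. Then the flow on $Y$ has an irreducible strong Markov coding $\hat\pi\colon\Sigma^\rho\to Y$. The fibers of $\hat\pi$ have bounded cardinality, and there is a non-empty open set $U\subset Y$ such that every point whose orbit visits $U$ at arbitrarily large positive and negative times has exactly one preimage.
\end{thmx}

Theorem \ref{t.bottleneck} and its use for injectivity are, to our knowledge, new. The remaining steps adapt the work on Cannon's automaton cited above, and we prove them in full. The only results we quote are the classical facts in \S\ref{s.prelim}, none of which concerns the existence of a coding. We do not treat the other metric Anosov flows considered in \cite{CLT,DT}.

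In \S\ref{s.prelim}, we fix notation and collect the geometry we need. In \S\ref{s.bottleneck}, we prove Theorem \ref{t.bottleneck}. In \S\ref{s.codes}, we build the shift and count the codes of a geodesic. In \S\ref{s.holder}, we define the roof function and prove Theorem \ref{t.main}.

\section{Preliminaries}\label{s.prelim}

\subsection{Shifts and suspension flows}\label{s.susp}

The bi-infinite edge paths $\omega=(\omega_k)$ in a finite directed graph form a shift of finite type $(\Sigma,\sigma)$, which is irreducible if the graph is strongly connected. We use the metric $d(\omega,\omega')=2^{-\min\{|k|\,:\,\omega_k\neq\omega'_k\}}$. For a continuous function $\rho\colon\Sigma\to(0,\infty)$, the suspension $\Sigma^\rho$ is the set $\{(\omega,t):0\le t\le\rho(\omega)\}$ with $(\omega,\rho(\omega))$ identified with $(\sigma\omega,0)$. The flow translates $t$. We give $\Sigma^\rho$ the usual Bowen--Walters metric \cite{BW}. A map on $\Sigma^\rho$ is H\"older for this metric if it is H\"older in the coordinates $(\omega,t/\rho(\omega))\in\Sigma\times[0,1]$. If $\Sigma$ is irreducible, the points whose forward and backward limit sets both equal $\Sigma^\rho$ form a residual set.

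\subsection{$\CAT(-1)$ spaces and their geodesic flows}

Write $X=\tilde X/\Gamma$, where $\tilde X$ is $\CAT(-\kappa)$ and $\Gamma$ acts freely and properly discontinuously by isometries. \emph{Non-elementary} means that $\Gamma$ is not virtually cyclic. The space $G\tilde X$ of isometric embeddings $c\colon\R\to\tilde X$ carries the flow $g_tc=c(\cdot+t)$ and the metric
\begin{equation}\label{e.metric}
d_G(c,c')=\int_{-\infty}^\infty d(c(t),c'(t))e^{-2|t|}\,dt,
\end{equation}
which induces the topology of uniform convergence on compact sets. We give $GX=G\tilde X/\Gamma$ the quotient metric and write $[c]$ for the image of $c$. The flow is Lipschitz over bounded times, since $d_G(g_tc,g_{t'}c')\le e^{2|t|}d_G(c,c')+|t-t'|$.

The space $X$ is \emph{convex cocompact} if $\Gamma$ acts cocompactly on the closed convex hull of its limit set. In this case, $Y$ consists of the images of the geodesics in the hull. Replacing $\tilde X$ by the hull, \emph{we assume from now on that $X$ is compact and $Y=GX$}. Then $\tilde X$ is proper. We also rescale so that $\kappa=1$. This changes time and distance by a constant factor, and changes the exponent $2$ in \eqref{e.metric}, whose value plays no role below.

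Fix $o\in\tilde X$ and identify $\gamma\in\Gamma$ with $\gamma o$. Fix $D$ so that every point of $\tilde X$ is within $D$ of $\Gamma$. Balls are closed, and distances are measured in $\tilde X$ unless we say otherwise. We use the following classical facts.

\begin{enumerate}
\item[(F1)] The distance between two constant speed geodesics is a convex function of time. Nearest point projection to a geodesic $c$ is $1$-Lipschitz, and if $x$ projects to $c(0)$, then $d(x,c(t))^2\ge d(x,c(0))^2+t^2$. See \cite[Chapter II.2]{BH}.
\item[(F2)] (\v{S}varc--Milnor lemma.) The group $\Gamma$ is finitely generated, and its word metrics are quasi-isometric to $d$. See \cite[I.8.19]{BH}.
\item[(F3)] (Morse lemma.) A finite or bi-infinite quasi-geodesic in $\tilde X$ lies within bounded Hausdorff distance of a geodesic with the same endpoints. The bound depends only on the quasi-geodesic constants. See \cite[Chapter 5]{GH}.
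\item[(F4)] Each $\gamma\ne1$ in $\Gamma$ has infinite order and translates along an axis. The ends $\gamma^\pm$ of the axis are its only fixed points in $\partial^\infty\tilde X$, and $\gamma^k\xi\to\gamma^+$ as $k\to\infty$ for every boundary point $\xi\ne\gamma^-$. Two non-trivial elements share both fixed points or neither, and there are two which share neither. See \cite[II.6.8, II.6.10]{BH} and \cite[Chapter 8]{GH}.
\item[(F5)] The geodesic flow is transitive: some orbit has all of $GX$ as its forward limit set. See \cite[\S8.2]{gromov}.
\end{enumerate}

\subsection{Two geometric lemmas}

Both lemmas are standard. The first says that geodesics which stay close for a long time are exponentially close.

\begin{lem}\label{l.exp}
For each $R>0$ there is $C>0$ with the following property. If $c,c'\in G\tilde X$, $T\ge0$, and $d(c(t),c'(t))\le R$ for $|t|\le T$, then there is $\delta\in[-R,R]$ such that
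\[
d(c(t+\delta),c'(t))\le Ce^{|t|-T}\quad\text{for all }t\in\R.
\]
\end{lem}

\begin{proof}
If $\eta,\eta'\colon[0,L]\to\tilde X$ are unit speed segments from a common point, comparison with an isosceles triangle in $\mathbb H^2$ gives
\[
\sinh\tfrac12 d(\eta(t),\eta'(t))\le\frac{\sinh t}{\sinh L}\,\sinh\tfrac12 d(\eta(L),\eta'(L))\le e^{t-L}\sinh\tfrac12 d(\eta(L),\eta'(L)).
\]
Now let $\eta\colon[-T,T+\delta]\to\tilde X$ be the unit speed segment from $c(-T)$ to $c'(T)$, so that $|\delta|\le R$. Suppose $|t|\le T-2R$. The geodesics $c$ and $\eta$ agree at time $-T$ and are at most $4R$ apart at time $T-R$. The geodesics $c'$ and $\eta(\cdot+\delta)$ agree at time $T$ and are at most $4R$ apart at time $-T+R$. Applying the inequality to both pairs, we get
\[
d(c(t+\delta),c'(t))\le 2\sinh(2R)\bigl(e^{t+\delta-T+R}+e^{-t-T+R}\bigr).
\]
For $|t|>T-2R$, the trivial bound $2R+2\max\{0,|t|-T\}$ suffices.
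\end{proof}

We regard a path in a Cayley graph as its sequence of vertices $(x_k)$. A bi-infinite path \emph{follows} $c\in G\tilde X$ if $x_k\to c(\pm\infty)$ as $k\to\pm\infty$.

\begin{lem}\label{l.paths}
For each weighted generating set there is $M\ge1$ such that the following hold.
\begin{enumerate}
\item Consecutive vertices of a path are at most $M$ apart. A finite shortest path is within Hausdorff distance $M$ of the segment joining its endpoints.
\item A bi-infinite shortest path $(x_k)$ follows a geodesic $c$, unique up to the flow, and is within Hausdorff distance $M$ of it. If $x_k$ projects to $c(t_k)$, then $t_l-t_k\ge (l-k)/M-M$ for $k\le l$.
\item Let $c\in G\tilde X$, $R>0$ and $T_j\to\infty$, and let $P_j$ be a shortest path from $B(c(-T_j),R)$ to $B(c(T_j),R)$. Suitably indexed, a subsequence of the $P_j$ converges pointwise to a bi-infinite shortest path which follows $c$.
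\end{enumerate}
\end{lem}

\begin{proof}
By (F2), shortest paths are uniform quasi-geodesics in $\tilde X$. Thus (F3) gives (1) and the first part of (2), and $|t_l-t_k|$ grows at least linearly in $l-k$. Since $|t_{l+1}-t_l|$ is bounded, $t_l-t_k$ cannot change sign once $l-k$ exceeds a uniform constant. It is eventually positive, so (2) follows after increasing $M$.

For (3), each $P_j$ has a vertex within $M+R$ of $c(0)$, by (1) and (F1). Give this vertex the index $0$. There are then finitely many possibilities for the vertex of each index, so a subsequence converges. The two halves of $P_j$ lie within $2M+R$ of $c((-\infty,0])$ and $c([0,\infty))$ respectively, so the limit follows $c$.
\end{proof}

\section{A generating set with a bottleneck}\label{s.bottleneck}

By (F4), we can choose non-trivial $a,b\in\Gamma$ with no common fixed point. Let $c_0$ be a geodesic from $a^-$ to $b^+$. We first show that no other translate of $c_0$ runs alongside a long central piece of it.

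\begin{lem}\label{l.overlap}
Let $R>0$. If $n$ is sufficiently large, the only $\gamma\in\Gamma$ for which $\gamma c_0$ passes within $R$ of both $c_0(-n)$ and $c_0(n)$ is $\gamma=1$.
\end{lem}

\begin{proof}
No non-trivial element preserves $E=\{a^-,b^+\}$, since its square would share a fixed point with both $a$ and $b$, contrary to (F4).

Suppose there are counterexamples $\gamma_j\ne1$ with $n_j\to\infty$. Then $\gamma_jE\to E$, and by convexity some point $\gamma_jc_0(r_j)$ is within $R$ of $c_0(0)$. We pass to subsequences freely. If $r_j$ is bounded, we may take $\gamma_j$ constant. It then preserves $E$, which is impossible. If $r_j\to+\infty$, then $c_0(r_j)$ is within bounded distance of $b^{k_j}$ for some $k_j\to\infty$, so we may take $\gamma_jb^{k_j}=h$ constant. Then
\[
E=\lim_{j\to\infty} hb^{-k_j}\{a^-,b^+\}=h\{b^-,b^+\}
\]
is preserved by $hbh^{-1}$, which is again impossible. The case $r_j\to-\infty$ is the same, with $a^{-1}$ in place of $b$.
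\end{proof}

We now add a shortcut along this central piece. It must save enough to be worth a detour. The amount it saves will be independent of its length, so that shortest paths remain uniformly close to geodesics.

\begin{proof}[Proof of Theorem \ref{t.bottleneck}]
Fix a finite symmetric generating set $S$, with word metric $d_S$. Using (F2) and (F3), we make the following choices in order.
\begin{itemize}
\item Choose an integer $K_0$ so that every $d_S$-geodesic which follows $c_0$ passes within $d_S$-distance $K_0$ of each $\gamma\in\Gamma$ with $d(\gamma,c_0)\le D$. Put $K=4K_0+1$.
\item Choose $M_0$ so that every $(2,2K)$-quasi-geodesic in $(\Gamma,d_S)$ which follows $c_0$ lies within $M_0$ of $c_0$.
\item Choose $n$, and $p,q\in\Gamma$ within $D$ of $c_0(-n),c_0(n)$ respectively. We take $n$ so large that Lemma \ref{l.overlap} applies with $R=M_0+D$, and $m:=d_S(p,q)\ge2K$.
\end{itemize}
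Let $w=p^{-1}q$. Our generating set is $S\cup\{w,w^{-1}\}$, with weight $1$ on $S$ and weight $m-K$ on $w^{\pm1}$. The new edges are the pairs $\{\gamma p,\gamma q\}$ with $\gamma\in\Gamma$, and we call them \emph{shortcuts}.

A pointwise limit of paths which avoid $p$ also avoids $p$. By Lemma \ref{l.paths}(3), it thus suffices to show that every bi-infinite shortest path $P$ which follows $c_0$ contains $p$.

Replace each shortcut in $P$ by a $d_S$-geodesic, and call the result $P'$. Take a subpath of $P'$ of length $L$, from $x$ to $y$. Extend it at each end to the first vertex of $P$ that is reached, adding $\ell\ge0$ edges in total. The corresponding subpath of $P$ contains at most $L/m+2$ shortcuts, so its weight is at least $L+\ell-K(L/m+2)$. Since $P$ is shortest, this weight is at most $d_S(x,y)+\ell$. Therefore
\[
d_S(x,y)\ge L-K(L/m+2)\ge L/2-2K.
\]
So $P'$ is a $(2,2K)$-quasi-geodesic, and $P$ lies within $M_0$ of $c_0$.

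If $P$ uses a shortcut $\{\gamma p,\gamma q\}$, then $\gamma^{-1}c_0$ passes within $M_0+D$ of both $c_0(\pm n)$. Hence $\gamma=1$, and $P$ contains $p$.

If $P$ uses no shortcut, then it is a $d_S$-geodesic, so it has vertices $x,y$ within $d_S$-distance $K_0$ of $p,q$. The part of $P$ between them has weight at least $m-2K_0$. The route from $x$ to $y$ through the shortcut $\{p,q\}$ has weight at most $2K_0+m-K<m-2K_0$, a contradiction.
\end{proof}

\section{Normal forms and codes}\label{s.codes}

From now on, we use the weighted generating set of Theorem \ref{t.bottleneck}, and $M$ is the constant that Lemma \ref{l.paths} provides for it.

\subsection{Cannon's automaton}

Order the generators. Order words first by total weight, and then lexicographically. Adding or deleting a common prefix or suffix does not change the comparison between two words. Write $\bar u\in\Gamma$ for the element represented by a word $u$, and call $u$ \emph{normal} if it is the least word representing $\bar u$. Subwords of normal words are normal.

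For $x,y\in\Gamma$, let $W(x,y)$ be the normal word for $x^{-1}y$. It traces a shortest path from $x$ to $y$, which we call the \emph{normal path}. The \emph{follower set} of a normal word $u$ is
\[
F(u)=\{v: uv\text{ is normal}\},
\]
and we abbreviate $F(W(x,y))$ to $F(x,y)$.

The first part of the next lemma is a weighted form of Cannon's finiteness theorem \cite{cannon}; see also \cite{ECHLPT}. The second part says that a bottleneck erases the memory of the automaton. It plays the role of a synchronizing word in the theory of sofic shifts \cite[\S3.3]{LM}.

\begin{lem}\label{l.cannon}
There are finitely many follower sets. Moreover, if the normal path from $x$ to every $z\in\Gamma\cap B(y,3M)$ passes through a given vertex $h$, then $F(x,y)=F(h,y)$.
\end{lem}

\begin{proof}
By translating, we may assume $y=1$. Let $B$ be the finite set $\Gamma\cap B(1,3M)$. We claim that $v\notin F(x,1)$ if and only if there are a prefix $v_0$ of $v$, a point $z\in B$, and a word $v'$ with $z\bar v'=\bar v_0$, such that
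\begin{equation}\label{e.compare}
W(x,z)\,v'<W(x,1)\,v_0.
\end{equation}
The two sides represent the same element, so \eqref{e.compare} implies that $W(x,1)v$ is not normal. Conversely, let $v_0=v_1s$, with $s$ a letter, be the shortest prefix of $v$ for which $W(x,1)v_0$ is not normal. The normal path from $x$ to $\bar v_1$ passes through $1$. By Lemma \ref{l.paths}(1) and (F1), the point $1$ is within $M$ of the segment $[x,\bar v_1]$, hence within $2M$ of $[x,\bar v_0]$, hence within $3M$ of a vertex $z$ of the normal path from $x$ to $\bar v_0$. Splitting that path at $z$ gives \eqref{e.compare}, and proves the claim.

The second assertion follows by deleting the common prefix $W(x,h)$ from both sides of \eqref{e.compare}.

For the first assertion, fix $z\in B$. It suffices to show that, as $x$ varies, \eqref{e.compare} defines only finitely many relations between $v'$ and $v_0$. Delete the longest common prefix of $W(x,z)$ and $W(x,1)$. If one remainder is empty, the other is $W(1,z)$ or $W(z,1)$. Otherwise, the remainders begin with different letters. The relation then depends only on these two letters and on the difference of the weights, which is an integer of absolute value at most $\|W(1,z)\|$.
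\end{proof}

Let $\mathcal G$ be the finite directed graph whose vertices are the follower sets, with one edge labeled $s$ from $F$ to $\{v:sv\in F\}$ for each letter $s\in F$. If a path in $\mathcal G$ starts at $F(u)$ and reads the word $v$, then $uv$ is normal and the path ends at $F(uv)$.

\subsection{The codes of a geodesic}

\begin{defn}
A \emph{code} is a sequence $(x_k,F_k)_{k\in\Z}$, with $x_k\in\Gamma$, such that for each $k$ the graph $\mathcal G$ has an edge from $F_k$ to $F_{k+1}$ labeled $x_k^{-1}x_{k+1}$. It is a \emph{code of $c\in G\tilde X$} if $(x_k)$ follows $c$. When counting codes, we identify those which differ by a shift of the index.
\end{defn}

Every finite subpath of $(x_k)$ is normal. In particular, $(x_k)$ is a shortest path and repeats no vertex. Also, the part of a code between indices $k<l$ is determined by $x_k$, $F_k$ and $x_l$.

\begin{prop}\label{p.codes}
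Every $c\in G\tilde X$ has a code, and the number of its codes is bounded independently of $c$. There is a non-empty open set $U\subset GX$ such that $c$ has exactly one code whenever $g_t[c]\in U$ for arbitrarily large positive and negative $t$.
\end{prop}

\begin{proof}
For existence, take a normal path from $B(c(-j),D)$ to $B(c(j),D)$, and attach to each vertex the follower set of the word read so far. By Lemma \ref{l.paths}(3) and the finiteness of $\mathcal G$, a subsequence converges to a code of $c$ as $j\to\infty$.

Let $\beta$ bound the number of points of $\Gamma$ in a ball of radius $M$, and let $\nu$ be the number of follower sets. Suppose $c$ has $\nu\beta^2+1$ distinct codes. For each $t$, some two of them share both a term $(x,F)$ with $x\in B(c(-t),M)$ and a vertex in $B(c(t),M)$. One pair does so for arbitrarily large $t$. These two codes agree between the shared vertices, so they are equal, a contradiction.

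For uniqueness, choose $Q\ge3M$ so that every follower set is $F(u)$ for some normal word $u$ with $d(1,\bar u)\le Q$. Choose $T\ge2M$ so that Theorem \ref{t.bottleneck} applies with $R=Q+M+1$. Let $U$ be the image in $GX$ of the open set
\[
\tilde U=\{c\in G\tilde X: d(c(-T),c_0(-T))<1\text{ and }d(c(T),c_0(T))<1\}.
\]
Suppose $g_tc\in\gamma\tilde U$, and consider any code of $c$. Let $x_k$ and $x_l$ be any of its vertices within $M$ of $c(t-T)$ and $c(t+T)$ respectively. By Lemma \ref{l.paths}(2), such vertices exist and $k<l$. Write $F_k=F(u)$ with $d(1,\bar u)\le Q$, and put $x=x_k\bar u^{-1}$, so that $F_l=F(x,x_l)$. The points $x$ and $x_k$ lie in $B(\gamma c_0(-T),R)$, and $B(x_l,3M)\subset B(\gamma c_0(T),R)$. By Theorem \ref{t.bottleneck} and Lemma \ref{l.cannon},
\begin{equation}\label{e.sync}
\text{the code passes through }\gamma p,\qquad\text{and}\qquad F_l=F(\gamma p,x_l).
\end{equation}
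The distance from $\gamma p$ to $c(t)$ is bounded independently of $t$.

Now suppose this happens for arbitrarily large positive and negative $t$. By the first part of \eqref{e.sync}, any two codes of $c$ share vertices arbitrarily far out in both directions. Normal paths are unique, so after a shift the two codes have the same path $(x_k)$. By the second part of \eqref{e.sync}, they have the same $F_l$ for arbitrarily negative $l$, and hence for all $l$.
\end{proof}

\section{H\"older properties and the strong Markov coding}\label{s.holder}

\subsection{H\"older estimates}

Let $\Sigma_0$ be the shift of bi-infinite edge paths in $\mathcal G$. Each $\omega\in\Sigma_0$ determines a code $(x_k,F_k)$ with $x_0=1$, in which $\omega_k$ is the edge from $F_k$ to $F_{k+1}$. Let $c_\omega$ be the geodesic that it follows, parametrized so that $o$ projects to $c_\omega(0)$. Let $c_\omega(t_k(\omega))$ be the projection of $x_k$. Since projections commute with $\Gamma$,
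\begin{equation}\label{e.cocycle}
g_{t_k(\omega)}c_\omega=x_kc_{\sigma^k\omega},\qquad t_{k+j}(\omega)=t_k(\omega)+t_j(\sigma^k\omega).
\end{equation}

\begin{lem}\label{l.holder}
The map $\omega\mapsto c_\omega$ and each of the functions $t_k$ are H\"older on $\Sigma_0$.
\end{lem}

\begin{proof}
Suppose $\omega_k=\omega'_k$ for $|k|\le n$, where $n$ is large, and put $T=n/M-M$. Write $c=c_\omega$ and $c'=c_{\omega'}$. We let $C$ denote constants independent of $\omega,\omega',n$.

The two codes share the vertex $x_n$. Both $t_n(\omega)$ and $t_n(\omega')$ are at least $T$, and both are within $2M$ of $d(o,x_n)$. Thus $d(c(t),c'(t))\le6M$ at $t=t_n(\omega)$. The same holds at $t=t_{-n}(\omega)\le-T$, and hence on $[-T,T]$ by convexity. Lemma \ref{l.exp} gives $|\delta|\le6M$ with $d(c(t+\delta),c'(t))\le Ce^{|t|-T}$ for all $t$.

In particular, $d(c(\delta),c'(0))$ and $d(c(0),c'(-\delta))$ are at most $\epsilon:=Ce^{-T}$. Since $c'(0)$ is the point of $c'$ nearest to $o$,
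\[
d(o,c(\delta))\le d(o,c'(0))+\epsilon\le d(o,c'(-\delta))+\epsilon\le d(o,c(0))+2\epsilon.
\]
By (F1), $\delta^2\le d(o,c(\delta))^2-d(o,c(0))^2\le4\epsilon(M+\epsilon)$. Therefore
\begin{equation}\label{e.close}
d(c(t),c'(t))\le Ce^{|t|-T/2}\quad\text{for all }t\in\R.
\end{equation}
In the integral \eqref{e.metric}, use this bound for $|t|\le T/4$, and the trivial bound $2M+2|t|$ elsewhere. This shows that $d_G(c,c')$ is exponentially small in $n$, so $\omega\mapsto c_\omega$ is H\"older.

By \eqref{e.cocycle}, $c(t_1(\omega))=x_1c_{\sigma\omega}(0)$ and $c'(t_1(\omega'))=x_1c_{\sigma\omega'}(0)$. Hence
\[
|t_1(\omega)-t_1(\omega')|\le d\bigl(c'(t_1(\omega)),c(t_1(\omega))\bigr)+d\bigl(c_{\sigma\omega}(0),c_{\sigma\omega'}(0)\bigr).
\]
Since $|t_1|\le M$, both terms are at most $Ce^{-T/2}$, by \eqref{e.close} for the pairs $\omega,\omega'$ and $\sigma\omega,\sigma\omega'$. So $t_1$ is H\"older, and by \eqref{e.cocycle} so is each $t_k$.
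\end{proof}

\subsection{Construction of the coding}

The function $t_1$ need not be positive. We correct this by the usual device of averaging along the orbit. We then select an irreducible component which covers the flow, as is done in \cite{bourdon,CT}.

\begin{proof}[Proof of Theorem \ref{t.main}]
Fix an integer $N>M^2$, and set
\[
\tau_k=\frac{t_k+\dots+t_{k+N-1}}{N},\qquad \rho=\frac{t_N}{N},\qquad \hat\pi(\omega,t)=[g_{t+\tau_0(\omega)}c_\omega].
\]
By Lemma \ref{l.paths}(2), $\rho\ge1/M-M/N>0$. By \eqref{e.cocycle}, we have $\tau_{k+1}-\tau_k=\rho\circ\sigma^k$ and $\tau_1=t_1+\tau_0\circ\sigma$, and so
\[
\hat\pi(\omega,\rho(\omega))=[g_{\tau_1(\omega)}c_\omega]=\hat\pi(\sigma\omega,0).
\]
Thus $\hat\pi\colon\Sigma_0^\rho\to GX$ is well defined and intertwines the flows. By Lemma \ref{l.holder} and the Lipschitz property of the geodesic flow, $\rho$ and $\hat\pi$ are H\"older.

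Next we describe the fibers. Given $c\in G\tilde X$ and a code of $c$, define $t_k$ and $\tau_k$ in the same way, using the parametrization of $c$. The $\tau_k$ increase strictly from $-\infty$ to $\infty$, so the code has exactly one indexing with $\tau_0\le0<\tau_1$. If $\omega$ is its edge sequence in this indexing, then $\hat\pi(\omega,-\tau_0)=[c]$. Every preimage $(\omega,t)$ of $[c]$, with $0\le t<\rho(\omega)$, arises in this way: write $c=\gamma g_{t+\tau_0(\omega)}c_\omega$, and translate the code of $\omega$ by $\gamma$. So the set of codes of $c$ maps onto $\hat\pi^{-1}[c]$.

Let $U$ be the set from Proposition \ref{p.codes}, and let $Y_0$ be the set of points whose orbits visit $U$ at arbitrarily large positive and negative times. By that proposition, $\hat\pi$ is surjective, its fibers have bounded cardinality, and each point of $Y_0$ has exactly one preimage.

Now use (F5) to choose $y\in GX$ whose forward limit set is $GX$, and let $(\omega,t)$ be a preimage of $y$. For large $k$, the edges $\omega_k$ all lie in one strongly connected component of $\mathcal G$. Let $\Sigma\subset\Sigma_0$ be the irreducible shift of finite type defined by this component. The forward limit set of $(\omega,t)$ lies in $\Sigma^\rho$, and by compactness it maps onto the forward limit set of $y$. Hence the restriction $\hat\pi\colon\Sigma^\rho\to GX$ is still surjective, and it inherits all the other properties established above.

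Finally, let $Z\subset\Sigma^\rho$ be the residual set of points whose forward and backward limit sets equal $\Sigma^\rho$. The $G_\delta$ set $Y_0$ contains the dense set $\hat\pi(Z)$. So $Y_0$ is residual in $GX$, its preimage is residual in $\Sigma^\rho$, and $\hat\pi$ is a bijection between these two sets.
\end{proof}

\begin{thebibliography}{ECH+92}

\bibitem[Bou93]{bourdon}
M.~Bourdon, \emph{Actions quasi-convexes d'un groupe hyperbolique, flot g\'eod\'esique}, Th\`ese, Universit\'e de Paris-Sud, Orsay, 1993.

\bibitem[Bow73]{bowen}
R.~Bowen, \emph{Symbolic dynamics for hyperbolic flows}, Amer. J. Math. \textbf{95} (1973), 429--460.

\bibitem[BW72]{BW}
R.~Bowen and P.~Walters, \emph{Expansive one-parameter flows}, J. Differential Equations \textbf{12} (1972), 180--193.

\bibitem[BH99]{BH}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

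\bibitem[Can84]{cannon}
J.~W. Cannon, \emph{The combinatorial structure of cocompact discrete hyperbolic groups}, Geom. Dedicata \textbf{16} (1984), 123--148.

\bibitem[CT24]{CT}
S.~Cantrell and R.~Tanaka, \emph{Invariant measures of the topological flow and measures at infinity on hyperbolic groups}, J. Mod. Dyn. \textbf{20} (2024); arXiv:2206.02282.

\bibitem[CLT20]{CLT}
D.~Constantine, J.-F. Lafont and D.~J. Thompson, \emph{Strong symbolic dynamics for geodesic flows on $\CAT(-1)$ spaces and other metric Anosov flows}, J. \'Ec. polytech. Math. \textbf{7} (2020), 201--231; arXiv:1808.04395.

\bibitem[CP02]{CP}
M.~Coornaert and A.~Papadopoulos, \emph{Symbolic coding for the geodesic flow associated to a word hyperbolic group}, Manuscripta Math. \textbf{109} (2002), 465--492.

\bibitem[DT26]{DT}
C.~Dilsavor and D.~J. Thompson, \emph{H\"older regularity for metric Anosov flows}, preprint (2026), arXiv:2610.14340.

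\bibitem[ECH+92]{ECHLPT}
D.~B.~A. Epstein, J.~W. Cannon, D.~F. Holt, S.~V.~F. Levy, M.~S. Paterson and W.~P. Thurston, \emph{Word processing in groups}, Jones and Bartlett, 1992.

\bibitem[GH90]{GH}
\'E.~Ghys and P.~de~la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Progr. Math. 83, Birkh\"auser, 1990.

\bibitem[Gro87]{gromov}
M.~Gromov, \emph{Hyperbolic groups}, in Essays in group theory, Math. Sci. Res. Inst. Publ. 8, Springer, 1987, 75--263.

\bibitem[LM95]{LM}
D.~Lind and B.~Marcus, \emph{An introduction to symbolic dynamics and coding}, Cambridge University Press, 1995.

\bibitem[Pol87]{pollicott}
M.~Pollicott, \emph{Symbolic dynamics for Smale flows}, Amer. J. Math. \textbf{109} (1987), 183--200.

\bibitem[PS98]{PS}
M.~Pollicott and R.~Sharp, \emph{Comparison theorems and orbit counting in hyperbolic geometry}, Trans. Amer. Math. Soc. \textbf{350} (1998), 473--499.

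\bibitem[Tan21]{tanaka}
R.~Tanaka, \emph{Topological flows for hyperbolic groups}, Ergodic Theory Dynam. Systems \textbf{41} (2021); arXiv:1912.03808.

\end{thebibliography}

\end{document}
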